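\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\F{\mathfrak F}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\tr{\operatorname{tr}}
\def\dive{\operatorname{div}}
\def\Id{\mathrm{Id}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A sharp Riesz inequality for non-radial kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for an explicit class of non-radial kernels homogeneous of degree $2-N$, an ellipsoid maximizes the self-interaction among sets of given volume. This ellipsoid is stable with sharp exponent $1/2$, and up to homothety it is the only bounded set whose potential is constant on its boundary. The class contains the kernels of the Stokes system and of isotropic linear elasticity. No symmetrization is used.
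\end{abstract}

\maketitle

\section{Introduction}

A homogeneous body of given volume has the largest gravitational binding energy when it is a ball. More precisely, let $N\geq 3$, and for a kernel $K$ and a set $E\subseteq\R^N$ of finite measure put
\[
\F(E)=\int_E\int_E K(x-y)\,dy\,dx\,,\qquad u_E(x)=\int_E K(x-y)\,dy\,.
\]
Call a bounded Borel set $E$ of positive measure \emph{equipotential} if $u_E$ is constant on the topological boundary $\partial E$. This is the Euler--Lagrange condition for $\F$ under a volume constraint. For $K(z)=|z|^{2-N}$ three facts are known. Balls maximize $\F$, by the Riesz rearrangement inequality. They are the only equipotential open sets, by a theorem of Fraenkel~\cite{Fr}, extended to other Riesz kernels by Reichel~\cite{Re}. Finally, the energy deficit controls the square of the distance from a ball. This was proved by Burchard and Chambers~\cite{BC} for $N=3$, and by Fusco and Pratelli~\cite{FP} in every dimension and for all the kernels $|z|^{\alpha-N}$ with $1<\alpha<N$.

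The proofs rely on symmetrization or reflection, and so on the radial symmetry of $K$. This symmetry is lost as soon as the Laplace equation is replaced by an elliptic system, even an isotropic one. For instance, the mean settling speed of a heavy drop $E\subseteq\R^3$ of given volume, in a Stokes fluid of the same viscosity, is proportional to $\F(E)$ with $K(z)=|z|^{-1}+z_3^2|z|^{-3}$.

In this paper we prove all three facts for non-radial kernels, with an ellipsoid in place of the ball. Throughout, $K\in{\rm C}^2(\R^N\setminus\{0\})$ is positive, even and homogeneous of degree $2-N$. Every such kernel admits an equipotential ellipsoid
\[
\E=\{x\in\R^N:\ Ax\cdot x<1\}\,,
\]
with $A$ symmetric and positive definite, and finding one is a finite dimensional problem (Lemma~\ref{ellipsoid}). We fix such an ellipsoid. Our hypothesis is that, for every $z\neq0$,
\begin{align}\label{hyp}
Az\cdot\nabla K(z)<0\,, && (Az\cdot z)\,\Delta K(z)\geq 2\,Az\cdot\nabla K(z)\,.
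\end{align}
For a set $E$ with $|E|=|\E|$, we define the deficit and the asymmetry by
\begin{align*}
D(E)=\F(\E)-\F(E)\,, && \delta(E)=\inf_{x\in\R^N}|E\triangle(x+\E)|\,.
\end{align*}

\begin{main}[Riesz inequality and sharp stability]\label{thA}
Assume~\eqref{hyp}. Then $D(E)\geq0$ for every measurable set with $|E|=|\E|$, with equality only if $E$ is a translate of $\E$ up to a null set. If the second inequality in~\eqref{hyp} is strict on a dense set, there is $C=C(K)$ such that for every such $E$
\begin{equation}\label{sharp}
\delta(E)\leq C\sqrt{D(E)}\,.
\end{equation}
The exponent $1/2$ cannot be increased.
\end{main}

\begin{main}[Equipotential sets]\label{thB}
Assume~\eqref{hyp}. Then every equipotential set coincides, up to a null set, with $x+r\E$ for some $x\in\R^N$ and $r>0$.
\end{main}

Theorem~\ref{thB} requires no regularity, connectedness or symmetry of the set. Condition~\eqref{hyp} can be checked directly in examples, and it gives the following.

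\begin{main}[Stokes, Lam\'e and $\ell^r$ kernels]\label{thC}
All the conclusions of Theorems~\ref{thA} and~\ref{thB} hold in these two cases.
\begin{enumerate}
\item[(i)] $N=3$ and $K(z)=|z|^{-1}+b\,z_3^2|z|^{-3}$ with $0<b\leq1$. Here $\E$ is a prolate spheroid: $A={\rm diag}(1,1,s)$, where $s\in(0,1)$ maximizes
\begin{equation}\label{spheroid}
s^{1/3}\int_0^1\frac{1+bc^2}{1-(1-s)c^2}\,dc\,.
\end{equation}
\item[(ii)] $K(z)=\|z\|_{\ell^r}^{2-N}$ with $2\leq r\leq 2N/(N-1)$. Here $\E$ is the \emph{Euclidean} ball.
\end{enumerate}
\end{main}

For $b=1$, case (i) says that the drop with the largest instantaneous settling speed is exactly a spheroid. Evaluating~\eqref{spheroid} numerically, its axis ratio is about $1.95$ and it is about $4.7\%$ faster than the ball. In contrast, the rigid body of least drag studied by Pironneau~\cite{Pi} and Bourot~\cite{Bo} has conical tips. For $b=1/(3-4\nu)$, the kernel is proportional to a diagonal entry of the Kelvin matrix with Poisson ratio $\nu\in(-1,1/2]$. Thus (i) also identifies the region on which a uniform load stores the most energy in an isotropic elastic space.

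The stability theory for radial kernels has been developed further by Christ~\cite{Ch}, Frank and Lieb~\cite{FL}, and Yan and Yao~\cite{YY}. For non-radial kernels much less is available. Van Schaftingen~\cite{VS} showed that the Riesz inequality fails for the symmetrization associated with a non-Euclidean norm. The affine inequalities of Haddad and Ludwig~\cite{HL} bound anisotropic energies through the volume of the level sets of $K$, but do not identify the maximizers for a fixed non-ellipsoidal kernel. For the analogous question on fractional perimeters see Ludwig~\cite{Lu}. Ellipsoids do appear as \emph{minimizers} of anisotropic repulsive energies with quadratic confinement, see~\cite{MMRSV,CMS,FMMRSV}. Those energies are convex, so a solution of the Euler--Lagrange conditions is automatically optimal. That argument is not available for a maximization problem, and an equipotential ellipsoid may indeed fail to be a maximizer (Remark~\ref{needed}).

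Our proof tests the equipotential condition with the field $\nabla p+Ax$, where $p$ is a multiple of the torsion function of $E$. For radial kernels in the plane this choice is due to G\'omez-Serrano, Park, Shi and Yao~\cite{GPSY}, and it is close in spirit to the use of diffusion flows by Carlen, Carrillo and Loss~\cite{CCL}. For a non-radial kernel, $\Delta u_E$ contains a singular integral which has no sign. The main new point is that this integral becomes a relative entropy on each line, after adding a term $p\log p$ whose total contribution is zero. The entropy is bounded below by convexity and above by a Hardy inequality, and these two bounds correspond to the two conditions in~\eqref{hyp}. This gives Theorem~\ref{thB}. The same identity is strong enough to classify the maximizers of a penalized energy, and this yields~\eqref{sharp} without any second variation. The idea of passing to penalized optimizers comes from Cicalese and Leonardi~\cite{CL}, but we need no regularity theory for them.

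The result has some limits. We do not claim that~\eqref{hyp} is necessary, it does not cover all norms, and the constant in~\eqref{sharp} is not explicit. The choice of the degree $2-N$, instead, is dictated by the problem, see Remark~\ref{degree}.

\section{Equipotential sets}\label{two}

This section contains the basic identity of the paper and the proof of Theorem~\ref{thB}. We write $\S$ for the unit sphere, $d\theta$ for its surface measure, $B(r)$ for the ball of radius $r$ centered at the origin, and $a(z)=Az\cdot z$. On $\S$ we define the even, continuous functions
\begin{align*}
w(\theta)=-\frac{A\theta\cdot\nabla K(\theta)}{a(\theta)}\,, && v(\theta)=w(\theta)+\frac12\,\Delta K(\theta)\,,
\end{align*}
so that~\eqref{hyp} reads $w>0$, $v\geq0$.

Let $E$ be a bounded Borel set of positive measure, and let $\Omega$ be its interior. Since $\nabla K$ is locally integrable, $u_E\in{\rm C}^1(\R^N)$. Let $p\in H^1_0(\Omega)$ solve $-\Delta p=\tr A$, and extend it by zero ($p=0$ if $\Omega=\emptyset$). The function $p$ is bounded, and it is smooth and positive in $\Omega$. Calling $x_E$ the barycenter of $E$, we set
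\[
X(x)=\nabla p(x)+A(x-x_E)\,.
\]

\begin{prop}\label{identity}
There are bounded, measurable functions $H,R:\S\to[0,+\infty)$, depending on $E$, such that
\begin{equation}\label{key}
-\int_E\nabla u_E\cdot X\,dx=\int_\S\big(vH+wR\big)\,d\theta\,.
\end{equation}
If $R=0$ almost everywhere, then $X=0$ almost everywhere in $E$. Moreover, for every even, continuous $\mu:\S\to[0,+\infty)$, and with $d={\rm diam}(E)$,
\begin{equation}\label{pairs}
\int_E\int_E\mu\Big(\frac{x-y}{|x-y|}\Big)\Big((x-y)\cdot\big(X(x)-X(y)\big)\Big)^2dy\,dx\leq4\|A\|d^{N+2}\int_\S\mu\,(H+R)\,d\theta\,.
\end{equation}
\end{prop}

\subsection{Notation and preliminary computations}

We set
\begin{align*}
\kappa=\int_\S\frac{K}{a}\,d\theta\,, && \Gamma=\int_\S\frac{K}{a^2}\,\theta\otimes\theta\,d\theta\,, && \sigma=\frac{N-2}N\,\kappa\,.
\end{align*}
In the next lemma only, $A$ is an arbitrary positive definite matrix.

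\begin{lemma}\label{ellipsoid}
For $x\in\overline\E$ one has $u_\E(x)=\frac\kappa2(1-a(x))+\Gamma Ax\cdot Ax$. The ellipsoid $\E$ is equipotential if and only if
\begin{equation}\label{crit}
\Gamma=\frac\kappa N\,A^{-1}\,,
\end{equation}
and in this case $u_\E=\frac\kappa N+\frac\sigma2(1-a)$ in $\overline\E$. At least one matrix $A$ satisfies~\eqref{crit}.
\end{lemma}
\begin{proof}
Let $t_\pm(\theta)$ be the roots of $a(x+t\theta)=1$. Polar coordinates centered at $x$ and the evenness of $K$ give $u_\E(x)=\frac14\int_\S K\,(t_+^2+t_-^2)$. The formula for $u_\E$ follows, because
\[
t_+^2+t_-^2=\frac{4(Ax\cdot\theta)^2}{a(\theta)^2}+\frac{2(1-a(x))}{a(\theta)}\,.
\]
Thus $u_\E$ is constant on $\partial\E$ if and only if $A\Gamma A$ is a multiple of $A$. Since $\tr(A\Gamma)=\kappa$, this is~\eqref{crit}.

Condition~\eqref{crit} is also the Lagrange condition for $A\mapsto\kappa$ on $\{\det A=1\}$. On this set $\int_\S a^{-N/2}=|\S|$, so the functions $1/a$ are equi-integrable. If $\|A\|\to\infty$, they tend to zero in measure, hence $\kappa\to0$. Therefore $\kappa$ attains its maximum.
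\end{proof}

\begin{lemma}\label{sphere}
For every symmetric matrix $M$,
\begin{gather*}
\int_\S\Delta K=0\,,\qquad\int_\S w=\sigma\tr A\,,\qquad\int_\S v\,\frac{M\theta\cdot\theta}a=\sigma\tr M\,,\\
\frac12\int_\S\Delta K\,\log a=\sigma\tr A-(N-2)\int_\S K\,.
\end{gather*}
\end{lemma}
\begin{proof}
A ${\rm C}^1$ field $Y$ homogeneous of degree $1-N$ has the same flux through all centered spheres, so $\int_\S\dive Y=0$. Let $f$ be smooth and homogeneous of degree $0$. The choices $Y=f\nabla K-K\nabla f$ and $Y=KfAz/a$ give
\begin{align}\label{parts}
\int_\S f\Delta K=\int_\S K\Delta f\,, && \int_\S fw=\int_\S K\dive\Big(\frac{fAz}a\Big)\,.
\end{align}
With $f=1$ we get the first identity. For $f=m/a$ with $m=Mz\cdot z$, we compute
\begin{align*}
\dive\Big(\frac{fAz}a\Big)&=\frac{m\tr A}{a^2}+\frac{2Mz\cdot Az}{a^2}-\frac{4m|Az|^2}{a^3}\,,\\
\frac12\,\Delta f&=\frac{\tr M}a-\frac{4Mz\cdot Az}{a^2}-\frac{m\tr A}{a^2}+\frac{4m|Az|^2}{a^3}\,.
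\end{align*}
By~\eqref{parts} and~\eqref{crit}, $\int_\S fv=\kappa\tr M-2\tr(MA\Gamma)=\sigma\tr M$. This is the third identity, and for $M=A$ it gives the second. For the last one take $f=\log(a/|z|^2)$, which satisfies $\frac12\Delta f=\tr A/a-2|Az|^2/a^2-(N-2)/|z|^2$.
\end{proof}

\begin{lemma}\label{field}
One has $\int_EX=0$ and $\int_EA(x-x_E)\cdot X=\int_E|X|^2$. If $\varphi\in{\rm C}^1(\R^N)$ is constant on $\partial E$, then $\int_E\nabla\varphi\cdot X=0$. If $X=0$ a.e.\ in $E$, then $E=x_E+r\E$ up to a null set, for some $r>0$.
\end{lemma}
\begin{proof}
Assume that $x_E=0$. Since $p$ has compact support and $\nabla p=0$ a.e.\ outside $\Omega$, we get $\int_EX=0$. By the equation for $p$,
\begin{equation}\label{divfree}
\int_\Omega\nabla\varphi\cdot X=0\qquad\forall\,\varphi\in H^1_0(\Omega)\,.
\end{equation}
The choice $\varphi=p$ gives the second identity. If $\varphi\in{\rm C}^1(\R^N)$ vanishes on $\partial E$, then its restriction to $\Omega$ belongs to $H^1_0(\Omega)$, and $\nabla\varphi=0$ a.e.\ in $E\setminus\Omega\subseteq\partial E$. Hence~\eqref{divfree} gives the third identity.

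If $X=0$ in $E$, then $\nabla p=-\chi_EAx$ a.e.\ in $\R^N$. In particular $|E\setminus\Omega|=0$. Moreover, in the variable $A^{1/2}x$ the function $p$ has zero angular derivatives and non-positive radial derivative. So $p$ is a non-increasing function of $a(x)$, and $\Omega=\{p>0\}$ is a dilate of $\E$ up to a null set.
\end{proof}

\subsection{Two inequalities on the line}

Let $S\subseteq\R$ be a measurable set of diameter at most $d$, let $a>0$ be a number, and let $q\in H^1(\R)$ be continuous, non-negative, and zero a.e.\ outside $S$. If $q(t)>0$, then $S$ has full measure near $t$, so the quantity
\[
\ell(t)=\int_{S\setminus(t-\eps,t+\eps)}\frac{ds}{|t-s|}+2\log\eps
\]
is the same for all small $\eps$. We put $\psi=q\,\big(\log(2q/a)-\ell\big)$ where $q>0$, and $\psi=0$ elsewhere. We also define
\begin{align*}
\beta=\frac14\int_S\int_S|t-s|\,, && H=\frac1a\int q'^2-\int q-\int\psi\,, && R=a\beta-\int q+\int\psi\,.
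\end{align*}

\begin{lemma}\label{line}
One has $\int|\psi|\leq a^{-1}\int q'^2+a\beta$, and $H\geq0$, $R\geq0$. If $R=0$, then up to a null set $S$ is an interval $(t_1,t_2)$, possibly empty, on which $q(t)=\frac a2(t-t_1)(t_2-t)$. Finally,
\begin{equation}\label{linepairs}
\int_S\int_S\big(q'(t)-q'(s)+a(t-s)\big)^2\,ds\,dt\leq8ad\,(H+R)\,.
\end{equation}
\end{lemma}
\begin{proof}
On each component $I=(t_1,t_2)$ of $\{q>0\}$ let $\tau(t)=\frac12(t-t_1)(t_2-t)$. Let also $m(t)=|S\cap(-\infty,t)|$ and $\bar\tau=\frac12m\,(|S|-m)$. The integral defining $\ell(t)$ does not increase if $S$ is replaced by $I$. It does not decrease if the parts of $S$ on the two sides of $t$ are replaced by intervals of the same lengths adjacent to $t$. Hence $\log(2\tau)\leq\ell\leq\log(2\bar\tau)$. Since $1-1/x\leq\log x\leq x-1$, we deduce
\begin{align}\label{twosides}
\psi\geq q-a\bar\tau\quad\hbox{in }S\,, && \psi\leq\frac{q^2}{a\tau}-q\quad\hbox{in }\{q>0\}\,,
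\end{align}
and equality in the first one forces $q=a\bar\tau$.

As $\tau''=-1$, every $\varphi\in{\rm C}^\infty_c(I)$ satisfies $\int_I(\varphi'^2-\varphi^2/\tau)=\int_I\tau^2((\varphi/\tau)')^2\geq0$. By density we get the Hardy inequality $\int_Iq^2/\tau\leq\int_Iq'^2$. Together with~\eqref{twosides}, it gives $H\geq0$.

Let $\gamma(s,t)$ be the measure of the part of $\R\setminus S$ lying between $s$ and $t$, so that $|t-s|=|m(t)-m(s)|+\gamma(s,t)$. The map $m$ sends the Lebesgue measure on $S$ to the Lebesgue measure on $(0,|S|)$. Therefore
\begin{align}\label{gaps}
\int_S\bar\tau=\frac{|S|^3}{12}\,, && \beta=\frac{|S|^3}{12}+\frac14\int_S\int_S\gamma\,.
\end{align}
The bound on $\int|\psi|$ now follows from~\eqref{twosides}, and
\[
R=\int_S(\psi-q+a\bar\tau)+\frac a4\int_S\int_S\gamma\geq0\,.
\]
If $R=0$, then $\gamma=0$ a.e.\ in $S\times S$, so $S$ is an interval up to a null set, and $q=a\bar\tau$ on it.

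To prove~\eqref{linepairs}, put $e=q'+a(m-|S|/2)$. Since $q'=0$ a.e.\ outside $S$, an integration by parts on $\R$ gives $\int_Sq'(m-|S|/2)=-\int q$. By~\eqref{gaps},
\[
a(H+R)=\int q'^2-2a\int q+a^2\beta=\int_Se^2+\frac{a^2}4\int_S\int_S\gamma\,.
\]
For $s<t$ we have $q'(t)-q'(s)+a(t-s)=e(t)-e(s)+a\gamma(s,t)$. Hence the left hand side of~\eqref{linepairs} is at most $4d\int_Se^2+2a^2d\int_S\int_S\gamma$, and the claim follows.
\end{proof}

\subsection{The main identity}

\begin{proof}[Proof of Proposition~\ref{identity}]
We assume that $x_E=0$ and write $u=u_E$, $P=\int p$, $M=\int\nabla p\otimes\nabla p$. The equation for $p$ gives
\begin{equation}\label{trace}
\tr M=P\tr A\,.
\end{equation}
Fix $\theta\in\S$. For a.e.\ $y\in\theta^\perp$, Lemma~\ref{line} applies with $S=\{t:y+t\theta\in E\}$, with $a=a(\theta)$, and with $q$ the continuous representative of $t\mapsto p(y+t\theta)$. We call $\beta(\theta)$, $H(\theta)$, $R(\theta)$ the integrals of the corresponding quantities over $y\in\theta^\perp$. For $x\in\Omega$ and $\eps<{\rm dist}(x,\partial\Omega)$, let
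\[
\ell_\theta(x)=\int_{|t|>\eps}\frac{\chi_E(x+t\theta)}{|t|}\,dt+2\log\eps\,.
\]
Since $p$ is bounded, Lemma~\ref{line} shows that $\int_\Omega p\,|\ell_\theta|$ is bounded uniformly in $\theta$. Moreover $H,R\geq0$ and
\begin{equation}\label{HR}\begin{split}
H+R&=\frac{M\theta\cdot\theta}a-2P+a\beta\,,\\
H&=\frac{M\theta\cdot\theta}a+\int_\Omega p\,\ell_\theta+P\log a-\int_\Omega p\,\big(1+\log(2p)\big)\,.
\end{split}\end{equation}

We now compute the two parts of $\int_E\nabla u\cdot X$. Since $\nabla K$ is odd and $\int_E\int_0^\infty t\,\chi_E(x+t\theta)\,dt\,dx=2\beta(\theta)$, we have
\begin{equation}\label{part1}
-\int_E\nabla u\cdot Ax=-\frac12\int_E\int_EA(x-y)\cdot\nabla K(x-y)=\int_\S aw\beta\,.
\end{equation}
Next, let $x\in\Omega$, and let $B\subseteq\Omega$ be a small ball centered at $x$. By the first formula of Lemma~\ref{ellipsoid}, $\Delta u_B=-(N-2)\int_\S K$ in $B$, while $u_{E\setminus B}$ can be differentiated twice under the integral sign there. So $u\in{\rm C}^2(\Omega)$. As $\Delta K$ is even, homogeneous of degree $-N$ and has zero mean on $\S$,
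\[
\Delta u(x)=-(N-2)\int_\S K+\frac12\int_\S\Delta K(\theta)\,\ell_\theta(x)\,d\theta\,.
\]
In particular $p\,\Delta u\in L^1(\Omega)$. Take $\varphi_k\in{\rm C}^\infty_c(\Omega)$ converging to $p$ in $H^1$ and a.e., and let $p_k=\min\{p,\varphi_k^+\}$. Then $p_k\to p$ in $H^1$, $0\leq p_k\leq p$, and $-\int\nabla u\cdot\nabla p_k=\int p_k\Delta u$. By dominated convergence and Fubini's theorem,
\begin{equation}\label{part2}
-\int_E\nabla u\cdot\nabla p=-(N-2)P\int_\S K+\frac12\int_\S\Delta K\int_\Omega p\,\ell_\theta\,.
\end{equation}

Write $vH+wR=w(H+R)+\frac12H\Delta K$ and insert~\eqref{HR}. The last integral in~\eqref{HR} does not depend on $\theta$, so it gives no contribution. By Lemma~\ref{sphere},
\[\begin{split}
\int_\S(vH+wR)&=\sigma\tr M-2\sigma P\tr A+\int_\S aw\beta\\
&\qquad+\frac12\int_\S\Delta K\int_\Omega p\,\ell_\theta+P\Big(\sigma\tr A-(N-2)\int_\S K\Big)\,.
\end{split}\]
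The terms containing $\sigma$ cancel by~\eqref{trace}. What remains is the sum of~\eqref{part1} and~\eqref{part2}, and~\eqref{key} is proved.

On the line $y+\R\theta$, the function $\theta\cdot X$ equals $q'(t)+at$ up to a constant. In polar coordinates, the left hand side of~\eqref{pairs} is then
\[
\frac12\int_\S\mu(\theta)\int_{\theta^\perp}\int_S\int_S|t-s|^{N+1}\big(q'(t)-q'(s)+a(t-s)\big)^2\,ds\,dt\,dy\,d\theta\,,
\]
and~\eqref{pairs} follows from~\eqref{linepairs}.

Suppose finally that $R=0$ a.e. By Lemma~\ref{line}, on almost every line $q$ is positive a.e.\ in $S$ and $q'(t)+at$ is constant there. The first fact gives $|E\setminus\Omega|=0$. The second gives $(x-y)\cdot(X(x)-X(y))=0$ for almost all $x,y\in\Omega$, hence for all of them. The matrix $\nabla X=\nabla^2p+A$ is then both symmetric and antisymmetric, so $X$ is locally constant in $\Omega$. Letting $x-y$ vary in an open set, we see that the constants on any two components agree. Since $\int_EX=0$, we conclude that $X=0$.
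\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
If $E$ is equipotential, the left hand side of~\eqref{key} vanishes by Lemma~\ref{field}. Since $v\geq0$ and $w>0$, we get $R=0$ a.e. Hence $X=0$ in $E$, and Lemma~\ref{field} gives the conclusion.
\end{proof}

\section{Reduction to an almost equipotential set}\label{three}

In this section we assume~\eqref{hyp}. We prove that $\E$ maximizes $\F$, and we describe the sets that could beat it for a slightly perturbed energy. Let $V=|\E|$. Given $L>0$ and $\eta\geq0$, we call $\F_\eta$ the energy associated with the kernel
\[
K_\eta(z)=K(z)-\eta\,\big(L-a(z)\big)^+\,.
\]

\begin{prop}\label{reduction}
There is $\rho=\rho(K)$ with the following property. Fix $L\geq4\rho^2\|A\|$, and suppose that for every $\eta>0$ some set $E$ of volume $V$ satisfies $\F_\eta(E)>\F_\eta(\E)$. Then there are $\eta_j\searrow0$ and Borel sets $E_j$ of volume $V$, none of which is a translate of $\E$ up to a null set, such that $\frac34\E\subseteq E_j\subseteq B(\rho)$ and
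\begin{equation}\label{almost}
u_{E_j}(x)+\eta_jV\,a(x-x_{E_j})\quad\hbox{is constant on }\partial E_j\,.
\end{equation}
\end{prop}

\subsection{Maximizers of the energy}

Let $\A$ be the class of measurable functions $f:\R^N\to[0,1]$ with $\int f=V$. We extend $\F$ and $\F_\eta$ to functions as quadratic forms. Since $K(z)\leq C|z|^{2-N}$,
\begin{equation}\label{sup}
\|K*g\|_{L^\infty}\leq C\|g\|_{L^1}^{2/N}\qquad\hbox{whenever }|g|\leq1\,.
\end{equation}
It follows that $\Lambda=\sup_\A\F$ is finite, that $\F_\eta$ is continuous on $\A$ for the $L^1$ distance, and that $K_\eta*f$ is continuous and vanishes at infinity for $f\in\A$. By scaling, a function with values in $[0,1]$ and integral $m$ has energy at most $\Lambda(m/V)^{1+2/N}$. Since $K_\eta$ is locally integrable, $\F_\eta$ is also continuous along weakly* converging sequences in $L^\infty$ supported in a fixed ball.

The first lemma is a standard application of the concentration-compactness method of Lions~\cite{Li}, which is used similarly in~\cite{FP}.

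\begin{lemma}\label{compact}
Let $f_j\in\A$ and $\F(f_j)\to\Lambda$. Up to translations and a subsequence, $f_j$ converges weakly* to some $f\in\A$ with $\F(f)=\Lambda$.
\end{lemma}
\begin{proof}
After a translation, $K*f_j(0)\geq\F(f_j)/V$. The regions $B(1/r)$ and $\R^N\setminus B(r)$ contribute at most $C(r^{-2}+r^{2-N})$ to $K*f_j(0)$. So, for a fixed large $r$, the integral of $f_j$ over $B(r)$ stays away from zero. A subsequence then converges weakly* to some $f$ with $0\leq f\leq1$ and $m=\int f\in(0,V]$.

For any $r$, split $f_j$ into its parts in $B(r)$, in $B(2r)\setminus B(r)$, and outside $B(2r)$. We estimate the terms containing the second part by~\eqref{sup}, and let $j\to\infty$. This gives
\[
\Lambda\leq\F(f)+C\int_{B(2r)\setminus B(r)}f+Cr^{2-N}+\Lambda\Big(1-\frac1V\int_{B(2r)}f\Big)^{1+\frac2N}\,.
\]
As $r\to\infty$ we obtain
\[
\Lambda\leq\F(f)+\Lambda\Big(1-\frac mV\Big)^{1+\frac2N}\leq\Lambda\Big(\frac mV\Big)^{1+\frac2N}+\Lambda\Big(1-\frac mV\Big)^{1+\frac2N}\,,
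\]
which forces $m=V$ and $\F(f)=\Lambda$.
\end{proof}

\begin{lemma}\label{euler}
Let $U$ be either $\R^N$ or a ball with $|U|>V$. Let $f$ maximize $\F_\eta$ among the functions of $\A$ vanishing outside $U$, and let $u=K_\eta*f$. Then $f=\chi_E$ for some set $E$, and $u\leq\lambda$ a.e.\ in $U\setminus E$, where $\lambda$ is the essential infimum of $u$ on $E$.
\end{lemma}
\begin{proof}
We use the expansion $\F_\eta(f+t\varphi)=\F_\eta(f)+2t\int u\varphi+t^2\F_\eta(\varphi)$. Suppose that $\{\eps\leq f\leq1-\eps\}$ has positive measure for some $\eps>0$. Fix two distinct density points of this set. For small $r$, choose subsets $G_1,G_2$ of it, each of measure $|B(r)|/2$, lying within distance $r$ of the first and of the second point respectively. For $\varphi=\chi_{G_1}-\chi_{G_2}$, the bound $K(z)\geq c|z|^{2-N}$ gives $\F_\eta(\varphi)\geq cr^{N+2}-Cr^{2N}>0$. Both $f\pm\eps\varphi$ are admissible, and one of them has larger energy than $f$. This contradiction shows that $f=\chi_E$.

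Now let $G_1\subseteq U\setminus E$ and $G_2\subseteq E$ have the same measure, and define $\varphi$ as before. Letting $t\searrow0$ gives $\int_{G_1}u\leq\int_{G_2}u$, and the claim follows.
\end{proof}

\begin{lemma}\label{maximum}
One has $\Lambda=\F(\E)$. The only maximizers of $\F$ in $\A$ are the characteristic functions of the translates of $\E$.
\end{lemma}
\begin{proof}
A maximizer exists by Lemma~\ref{compact}. Apply Lemma~\ref{euler} to any maximizer, with $\eta=0$ and $U=\R^N$. Since $u>0$ everywhere, $\lambda>0$. After changing $E$ on a null set, it is a Borel set with $\{u>\lambda\}\subseteq E\subseteq\{u\geq\lambda\}$. Then $E$ is bounded and $u=\lambda$ on $\partial E$, so Theorem~\ref{thB} applies.
\end{proof}

\subsection{Maximizers of the perturbed energy}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Choose $r_0$ so that every ball of volume at least $2V$ which meets $\E$ intersects $B(r_0)$ in a set of volume at least $2V$. Let $c_0=\inf_{B(r_0)}u_\E>0$, and choose $\rho$ so that $u_\E<c_0/4$ outside $B(\rho)$.

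Take any $\eta_j\searrow0$. By the assumption and by $L^1$ continuity, there are $r_j\to\infty$ such that the maximum of $\F_{\eta_j}$ among the functions of $\A$ vanishing outside $B(r_j)$ is larger than $\F_{\eta_j}(\E)$. This maximum is attained by weak* compactness. By Lemma~\ref{euler} it is attained at a set $E_j$, which cannot be a translate of $\E$. Moreover
\[
\F(E_j)\geq\F_{\eta_j}(E_j)>\F(\E)-\eta_jLV^2\,.
\]
By Lemmas~\ref{compact} and~\ref{maximum}, up to a subsequence and translations, $\chi_{E_j}$ converges weakly* to $\chi_\E$. The volumes being equal, $|E_j\triangle\E|\to0$. By~\eqref{sup}, the functions $u_j=K_{\eta_j}*\chi_{E_j}$ converge uniformly to $u_\E$.

Let $U_j$ be the corresponding translate of $B(r_j)$, and let $\lambda_j$ be the essential infimum of $u_j$ on $E_j$. For large $j$ the ball $U_j$ meets $\E$, so $(U_j\setminus E_j)\cap B(r_0)$ has positive measure. Lemma~\ref{euler} gives $\lambda_j\geq c_0/2$, hence $\{u_j\geq\lambda_j\}\subseteq B(\rho)$. In particular $E_j\subseteq B(\rho)$ up to a null set. By translation invariance, $E_j$ is then a maximizer in the centered ball $B(r_j)$ as well. We apply Lemma~\ref{euler} in this ball and change $E_j$ on a null set, obtaining
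\[
\{u_j>\lambda_j\}\subseteq E_j\subseteq\{u_j\geq\lambda_j\}\subseteq B(\rho)\,.
\]
Since $|E_j\triangle\E|\to0$, we have $\limsup\lambda_j\leq\inf_\E u_\E=\kappa/N$. By the formula for $u_\E$ in Lemma~\ref{ellipsoid}, $\frac34\E\subseteq E_j$ for large $j$.

Finally, $a(x-y)\leq L$ for $x,y\in\overline{B(\rho)}$. Therefore in $\overline{B(\rho)}$ the function in~\eqref{almost} differs from $u_j$ by a constant, and $u_j=\lambda_j$ on $\partial E_j$.
\end{proof}

\section{Conclusion}\label{four}

We now prove Theorems~\ref{thA} and~\ref{thC}. Two more estimates are needed for the first. One is of Korn type, and rules out the sets given by Proposition~\ref{reduction}. The other shows that the perturbation controls the asymmetry.

\begin{lemma}\label{korn}
Assume that $w>0$, and that $v>0$ on a dense subset of $\S$. For every $\rho$ there is $c>0$ such that every Borel set with $\frac34\E\subseteq E\subseteq B(\rho)$ satisfies
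\[
\int_\S(vH+wR)\geq c\int_E|X|^2\,.
\]
\end{lemma}
\begin{proof}
Let $\mu=\min\{v,w\}$, and call $J(E,X)$ the left hand side of~\eqref{pairs}. It is enough to show that $J(E,X)\geq c\int_E|X|^2$. The quadratic form
\[
Q_x(\xi)=\int_{\frac12\E}\mu\Big(\frac{x-y}{|x-y|}\Big)\big((x-y)\cdot\xi\big)^2\,dy
\]
is positive definite for every $x$, and it is continuous in $x$. So $Q_x(\xi)\geq c_1|\xi|^2$ for all $x\in B(\rho)$, with $c_1>0$.

If the claim fails, there are admissible sets $E_j$ whose normalized fields $Y_j=X_j/\|X_j\|_{L^2(E_j)}$ satisfy $J(E_j,Y_j)\to0$. In $\frac34\E$ the $Y_j$ are gradients of harmonic functions and are bounded in $L^2$. A subsequence converges uniformly in $\frac12\E$ to a smooth gradient field $Y$, and $(x-y)\cdot(Y(x)-Y(y))=0$ in $\frac12\E\times\frac12\E$. So $\nabla Y$ is symmetric and antisymmetric, and $Y$ equals a constant $\xi$. Then
\[
c_1\int_{E_j}|Y_j-\xi|^2\leq\int_{E_j}Q_x\big(Y_j(x)-\xi\big)\,dx\leq2J(E_j,Y_j)+C\sup_{\frac12\E}|Y_j-\xi|^2\longrightarrow0\,.
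\]
Since $\int_{E_j}Y_j=0$ and $|E_j|\geq|\frac34\E|$, we get $\xi=0$. This contradicts $\|Y_j\|_{L^2(E_j)}=1$.
\end{proof}

\begin{lemma}\label{moment}
Let $T(E)=\int_E\int_E\min\{a(x-y),L\}$. There are $L_0,c>0$, depending only on $N$ and $A$, such that $T(E)-T(\E)\geq c\,\delta(E)^2$ whenever $L\geq L_0$ and $|E|=V$.
\end{lemma}
\begin{proof}
By a linear change of variables we may assume that $A=\Id$. For $L\geq4$, the number $T(\E)$ does not depend on $L$. Since $\delta(E)\leq2V$, we may also assume that $T(E)\leq T(\E)+1$. After a translation we then have $\int_E\min\{|x|^2,L\}\leq C(N)$. Hence, for $L$ large, at least half of the volume of $E$ lies in $B(\sqrt L/4)$.

Let $E'=E\cap B(\sqrt L/2)$ and $m=|E\setminus E'|$. Let $B'$ be the ball with the same volume and barycenter $x'$ as $E'$, and let $r\in[1/2,1]$ be its radius. We have
\[
T(E)\geq\int_{E'}\int_{E'}|x-y|^2+\frac{mVL}{16}=2|E'|\int_{E'}|x-x'|^2+\frac{mVL}{16}\,.
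\]
For $t\leq1$, the set where $\big||x-x'|^2-r^2\big|<t$ has measure at most $Ct$. Therefore
\[
\int_{E'}|x-x'|^2-\int_{B'}|x-x'|^2=\int_{E'\triangle B'}\big||x-x'|^2-r^2\big|\geq c\,|E'\triangle B'|^2\,.
\]
Moreover $2|B'|\int_{B'}|x-x'|^2=T(\E)(1-m/V)^{2+2/N}\geq T(\E)-Cm$. For $L$ large we obtain $T(E)-T(\E)\geq m+c\,|E'\triangle B'|^2$. The claim follows, because $\delta(E)\leq|E'\triangle B'|+2m$ and $m\leq V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
The inequality $D\geq0$ and its equality cases are contained in Lemma~\ref{maximum}. Assume now that $v>0$ on a dense set. Take $\rho$ from Proposition~\ref{reduction}, and let $L=\max\{L_0,4\rho^2\|A\|\}$. We claim that for some $\eta>0$
\begin{equation}\label{penal}
\F_\eta(E)\leq\F_\eta(\E)\qquad\hbox{whenever }|E|=V\,.
\end{equation}
Otherwise, consider the sets $E_j$ of Proposition~\ref{reduction}. By Lemma~\ref{korn}, \eqref{key}, \eqref{almost} and Lemma~\ref{field},
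\[
c\int_{E_j}|X_j|^2\leq-\int_{E_j}\nabla u_{E_j}\cdot X_j=2\eta_jV\int_{E_j}A(x-x_{E_j})\cdot X_j=2\eta_jV\int_{E_j}|X_j|^2\,.
\]
For large $j$ this gives $X_j=0$ in $E_j$. By Lemma~\ref{field}, $E_j$ is then a translate of $\E$, a contradiction. So~\eqref{penal} holds. Since $\F_\eta=\F+\eta T-\eta LV^2$ on sets of volume $V$, Lemma~\ref{moment} yields
\[
D(E)\geq\eta\big(T(E)-T(\E)\big)\geq c\,\eta\,\delta(E)^2\,,
\]
which is~\eqref{sharp}.

To see that the exponent is sharp, let $\E_t={\rm diag}(e^t,e^{-t},1,\dots,1)\,\E$. By Lemma~\ref{ellipsoid}, $\F(\E_t)$ is a smooth function of $t$, and it is maximal at $t=0$. Hence $D(\E_t)\leq Ct^2$, while $\delta(\E_t)\geq c|t|$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
(i) Let $A={\rm diag}(1,1,s)$. By symmetry $\Gamma$ is diagonal with $\Gamma_{11}=\Gamma_{22}$. As $\tr(A\Gamma)=\kappa$, condition~\eqref{crit} reduces to $s\Gamma_{33}=\kappa/3$. Since $d\kappa/ds=-\Gamma_{33}$, this says that $s$ is a critical point of $s^{1/3}\kappa$, which is $4\pi$ times~\eqref{spheroid}. This positive function tends to $0$ as $s\to0$, because $\kappa=O(|\log s|)$, and its derivative at $s=1$ is $-16\pi b/45<0$. So it has a maximum point $s\in(0,1)$, for which $\E$ is equipotential.

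Writing $t=\theta_3^2$, on $\S$ we have $a=1-t+st\geq s$ and $\Delta K=b(2-6t)$, and
\begin{align*}
w=1+3bt-\frac{2bst}a\geq1+bt\,, && v=1+b-\frac{2bst}a\geq1-b+2b(1-t)\,.
\end{align*}
Thus $w>0$, $v\geq0$, and $v>0$ away from the poles.

(ii) The kernel has the symmetries of the cube, so~\eqref{crit} holds with $A=\Id$, and $w=(N-2)K>0$. On $\S$, writing $\Sigma_k=\sum_i|\theta_i|^k$,
\[
\Delta K=(N-2)K\Big((N-2+r)\frac{\Sigma_{2r-2}}{\Sigma_r^2}-(r-1)\frac{\Sigma_{r-2}}{\Sigma_r}\Big)\,.
\]
As $\Sigma_2=1$, the Cauchy--Schwarz inequality gives $\Sigma_r^2\leq\Sigma_{2r-2}$, and Chebyshev's sum inequality gives $\Sigma_{r-2}\leq N\Sigma_r$. Hence
\[
v\geq(N-2)K\Big(1-\frac{(N-1)(r-2)}2\Big)\geq0\,.
\]
The last inequality is strict if $r<2N/(N-1)$. For $r=2N/(N-1)$, Chebyshev's inequality is strict unless all the $|\theta_i|$ are equal. In both cases $v>0$ on a dense set.
\end{proof}

\begin{remark}\label{needed}
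The second condition in~\eqref{hyp} cannot simply be removed. Let $N=3$, and let $K$ have the symmetries of the cube. Then the ball is equipotential and the first condition holds. As in~\eqref{part1}, $\F(E)=2\int_\S K\beta$, and $\beta$ is continuous when $E$ is convex. In the coordinate directions, $\beta=1/12$ for the unit cube, while $\beta=\frac15(3/(4\pi))^{2/3}<1/12$ for the ball of unit volume. So the cube has larger energy than the ball if $K|_\S$ is concentrated near these directions.
\end{remark}

\begin{remark}\label{degree}
Let $K$ be even and homogeneous of degree $\alpha-N$, with $0<\alpha<N$. At a point $x\in\S$, the potential of the unit ball is a constant multiple of $\int_\S K(\theta)|x\cdot\theta|^\alpha\,d\theta$. If $\alpha$ is not an even integer, this transform is injective on even continuous functions (see~\cite{Ko}). After a linear change of variables, it follows that for such $\alpha$ the ellipsoid $\{Ax\cdot x<1\}$ is equipotential only if $K$ is a function of $Az\cdot z$. Hence, for these exponents, an ellipsoid can be optimal only in the cases already covered by the classical Riesz inequality.
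\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo} J.-M. Bourot, \emph{On the numerical computation of the optimum profile in Stokes flow}, J. Fluid Mech. {\bf 65} (1974).

\bibitem{BC} A. Burchard, G.R. Chambers, \emph{Geometric stability of the Coulomb energy}, Calc. Var. Partial Differential Equations {\bf 54} (2015).

\bibitem{CCL} E.A. Carlen, J.A. Carrillo, M. Loss, \emph{Hardy--Littlewood--Sobolev inequalities via fast diffusion flows}, Proc. Natl. Acad. Sci. USA {\bf 107} (2010).

\bibitem{Ch} M. Christ, \emph{A sharpened Riesz--Sobolev inequality}, arXiv:1706.02007.

\bibitem{CL} M. Cicalese, G.P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. {\bf 206} (2012).

\bibitem{CMS} R. Cristoferi, M.G. Mora, L. Scardia, \emph{Shape optimisation for nonlocal anisotropic energies}, arXiv:2401.14485.

\bibitem{Fr} L.E. Fraenkel, \emph{An Introduction to Maximum Principles and Symmetry in Elliptic Problems}, Cambridge University Press, 2000.

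\bibitem{FL} R.L. Frank, E.H. Lieb, \emph{Proof of spherical flocking based on quantitative rearrangement inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 22} (2021).

\bibitem{FMMRSV} R.L. Frank, J. Mateu, M.G. Mora, L. Rondi, L. Scardia, J. Verdera, \emph{Explicit minimisers for anisotropic Riesz energies}, arXiv:2504.11644.

\bibitem{FP} N. Fusco, A. Pratelli, \emph{Sharp stability for the Riesz potential}, ESAIM Control Optim. Calc. Var. {\bf 26} (2020).

\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi, Y. Yao, \emph{Symmetry in stationary and uniformly rotating solutions of active scalar equations}, Duke Math. J. {\bf 170} (2021).

\bibitem{HL} J. Haddad, M. Ludwig, \emph{Affine Hardy--Littlewood--Sobolev inequalities}, arXiv:2212.12194.

\bibitem{Ko} A. Koldobsky, \emph{Fourier Analysis in Convex Geometry}, American Mathematical Society, 2005.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1} (1984).

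\bibitem{Lu} M. Ludwig, \emph{Anisotropic fractional perimeters}, J. Differential Geom. {\bf 96} (2014).

\bibitem{MMRSV} J. Mateu, M.G. Mora, L. Rondi, L. Scardia, J. Verdera, \emph{Explicit minimisers for anisotropic Coulomb energies in 3D}, arXiv:2210.06797.

\bibitem{Pi} O. Pironneau, \emph{On optimum profiles in Stokes flow}, J. Fluid Mech. {\bf 59} (1973).

\bibitem{Re} W. Reichel, \emph{Characterization of balls by Riesz-potentials}, Ann. Mat. Pura Appl. {\bf 188} (2009).

\bibitem{VS} J. Van Schaftingen, \emph{Anisotropic symmetrization}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 23} (2006).

\bibitem{YY} X. Yan, Y. Yao, \emph{Sharp stability for the interaction energy}, Arch. Ration. Mech. Anal. {\bf 246} (2022).

\end{thebibliography}

\end{document}
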